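# Modulational instability of diffractionless waves of arbitrary shape in a non-Kerr photonic Lieb lattice with metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear stability of diffractionless waves in a Lieb lattice of positive- and negative-index waveguides with an arbitrary nonlinear response $F$. The waves may have any shape and phase pattern, periodic or not. For the usual time-independent carrier and $F(P)\neq0$, we prove that an extended wave of intensity $P$ is stable if and only if $F'(P)=0$. The same criterion holds for every finite image without enclosed dark holes. In a Kerr medium no wave of any shape is stable on this carrier, so competing nonlinearities stabilize these waves only at isolated powers. For the homogeneous wave we find the unstable band and a sharp bound on the gain in closed form. We also show that compact waves of the positive-index lattice are radiatively unstable at low power for every power-law response.

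## I. Introduction

A flat band lets light travel along a waveguide array without discrete diffraction. Compact flat band states have been observed in photonic Lieb lattices [1,2], and their superpositions have been used to transmit images [3]. If all lit waveguides carry the same intensity, such a pattern remains an exact solution in a nonlinear array. Whether it can be observed depends on its stability.

Stability has mostly been studied for special patterns. Maimistov found a power threshold for the homogeneous wave of the rhombic Kerr array [4]. Ring modes of dimerized Lieb lattices were examined numerically in Ref. [5], and resonance with extended modes was identified as a source of instability of compact breathers in Ref. [6]. Uniform-density condensates with general phase patterns in a lowest flat band were considered in Ref. [7]. Shi, Parker, Kevrekidis and Weinstein [8] obtained a sharp criterion for minimal compact solitons when the flat band lies at the edge of the spectrum. In that setting a sufficiently small exponent of the nonlinearity always stabilizes weak solitons. They asked whether radiation destabilizes such states in the Lieb lattice, whose flat band is interior to the spectrum.

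Negative-index waveguides couple forward waves to backward waves, which changes the character of modulational instability (MI) [9,10]. The closest work to ours is that of Shafeeque Ali, Maimistov, Porsezian, Govindarajan and Lakshmanan [11]. They introduced the Lieb lattice with metamaterial channels and the response

$$F(P)=R_1P-R_2P^2+R_3P^3. \tag{1}$$

They plotted the gain of the homogeneous wave for five sets of coefficients and suggested that tuning the higher-order terms can give stable propagation. No stability criterion was obtained.

Here we derive such a criterion for a general response and for waves of arbitrary shape. The response enters through

$$f=F(P),\qquad g=PF'(P),\qquad \gamma=g/f. \tag{2}$$

The detuning $\delta$ and the terms *real*, *extended* and *hole* are defined in Sec. II. The time-independent carrier, which corresponds to the linearized equations of Ref. [11], has $\delta=f$. For the metamaterial lattice we prove the following.

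**(A)** If $g=0$, every diffractionless wave is stable.

**(B)** If $g\ne0$, every wave that is not real is unstable, for every $\delta$.

**(C)** Let $g\neq0$ and $\delta f>0$. If $\gamma<0$ or $\gamma\ge1$, every wave is unstable. If $0<\gamma<1$, every extended wave and every finite wave without holes is unstable.

**(D)** The homogeneous wave is stable exactly when $g\delta=0$. Its unstable band is given by Eq. (16), and Eq. (17) is a sharp bound on its gain.

Since the waves need not be periodic, no dispersion relation is available in general. We replace it by an analytic continuation in the longitudinal wavenumber.

Section II describes the model and its solutions. Section III derives necessary conditions for stability and proves (A) and (B). Section IV proves (C) and (D). Section V treats compact waves in the positive-index lattice, and Sec. VI concludes. Properties of the lattice Green function are collected in the Appendix.

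## II. Model and diffractionless solutions

The waveguides A occupy the sites $(n,m)$ of a square lattice. The waveguides B and C occupy its horizontal and vertical bonds, and we collect their envelopes in one bond field $\psi$. For a bond $e$ joining the sites $v$ and $v'$, put $(DA)_e=A_v+A_{v'}$. With unit couplings and no mismatch, the equations of Ref. [11] are

$$
\begin{aligned}
i(\partial_\tau+\partial_\zeta)A+D^*\psi+F(|A|^2)A&=0,\\
i(\partial_\tau+\sigma\partial_\zeta)\psi+DA+F(|\psi|^2)\psi&=0 .
\end{aligned}\tag{3}
$$

A star denotes the adjoint and a bar the complex conjugate. The function $F$ is real and continuous, is differentiable for $P>0$, and has $F(0)=0$. We take $\sigma=-1$, the metamaterial case, except in Sec. V.

Write $T=DD^*$ and $L=D^*D$. In Fourier space $L$ is multiplication by

$$\mu(p,q)=4+2\cos p+2\cos q\in[0,8]. \tag{4}$$

By a diffractionless wave we mean a nonzero solution

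$$A=0,\qquad \psi=\sqrt P\,\phi\,e^{i(k\zeta-\omega\tau)},\qquad |\phi_e|\in\{0,1\},\qquad D^*\phi=0, \tag{5}$$

with $\sigma k-\omega=f$. Its detuning from the A waveguides is $\delta=\omega-k$. For $\sigma=-1$ this equals $f+2\omega$, and for $\sigma=1$ it equals $-f$.

The homogeneous wave has $\phi=1$ on B and $\phi=-1$ on C. Other waves are obtained by alternating the sign along any family of loops or infinite paths without common bonds. Each loop or path may carry its own phase.

We use the following terms.

- A bond is *bright* if $\phi_e\neq0$ and *dark* otherwise.
- A *piece* is a connected component of the graph formed by the bright bonds. Since $D^*\phi=0$, every site of a piece has at least two bright bonds.
- A wave is *real* if $\phi^2$ is constant on each piece. Different pieces may have different constants.
- A wave is *extended* if it has an infinite piece or arbitrarily large finite pieces. It is *finite* if it has finitely many bright bonds.
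- A finite wave has *no holes* if all sites that have a dark bond are connected to one another by dark bonds. The elementary ring is an example.

Let $\Pi$ be the projection onto the bright bonds, and put

$$D_b=\Pi D,\qquad L_b=D^*\Pi D,\qquad L_d=L-L_b .$$

Both $L_b$ and $L_d$ are nonnegative operators with nonnegative entries.

## III. Stability conditions for the diffractionless solutions

Set $A=a\,e^{i(k\zeta-\omega\tau)}$ and $\psi=(\sqrt P\phi+b)e^{i(k\zeta-\omega\tau)}$, and linearize Eqs. (3). We treat $a,b$ and their conjugates $\tilde a,\tilde b$ as independent fields proportional to $e^{i(K\zeta-\Omega\tau)}$. With

$$X=\Omega-K,\qquad Y=\Omega-\sigma K,\qquad w=\bar\phi b+\phi\tilde b,$$

the linearized equations are

$$
\begin{aligned}
(X+\delta)a+D^*b&=0, & [Y-f(1-\Pi)]b+Da+g\phi w&=0,\\
(-X+\delta)\tilde a+D^*\tilde b&=0, & [-Y-f(1-\Pi)]\tilde b+D\tilde a+g\bar\phi w&=0 .
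\end{aligned}\tag{6}
$$

For the response (1), the coefficient of $w$ is $g=R_1P-2R_2P^2+3R_3P^3$. The linearization in Ref. [11] has $f$ in this place, which is correct for a Kerr medium but not for the higher-order terms.

After reversing the sign of the second line, Eqs. (6) read $(\Omega-\mathcal H_K)U=0$ for $U=(a,b,\tilde a,\tilde b)$. Here $\mathcal H_K=\mathcal H_0+K\Theta$ is a bounded operator on square-summable fields, and $\Theta$ equals $1$ on sites and $\sigma$ on bonds. The gain is

$$\mathcal G(K)=\max\{\operatorname{Im}\Omega:\ \Omega\in\operatorname{spec}\mathcal H_K\}. \tag{7}$$

For real $K$ we have $\mathcal H_K^*=J\mathcal H_KJ$, where $J$ reverses the sign of the tilde fields. The spectrum is therefore symmetric about the real axis. We call a wave *stable* if $\mathcal G(K)=0$ for all real $K$, and *unstable* otherwise.

The anti-Hermitian part of $\mathcal H_K$ has norm $|g|$, so $\mathcal G\le|g|$. When $g=0$ the operator is Hermitian and the norm of every perturbation is conserved. This proves (A). From now on $g\ne0$.

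**Complex wavenumbers.** We need two known facts. If $\mathcal M(t)$ is an analytic family of bounded operators, the logarithm of its spectral radius is subharmonic [12,13]. Applied to $e^{-i\mathcal M(t)}$, this shows that $h(t)=\max\operatorname{Im}\operatorname{spec}\mathcal M(t)$ is subharmonic. Also, a subharmonic function satisfies $h(0)=\limsup_{t\downarrow0}h(t)$, because a segment is not thin at its endpoint [13]. Together they give a *limit principle*:

> If $\mathcal M(t)$ is analytic near $t=0$ and its spectrum lies in the closed lower half-plane for small $t>0$, then the same holds at $t=0$.

Suppose the wave is stable. The function $\mathcal G(K)$ is subharmonic for complex $K$, vanishes on the real axis, and is at most $|\operatorname{Im}K|+\|\mathcal H_0\|$. Thus $\mathcal G-|\operatorname{Im}K|$ is subharmonic and bounded above in each half-plane. The Phragmén–Lindelöf principle gives

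$$\mathcal G(K)\le|\operatorname{Im}K| .$$

For $\sigma=-1$, the condition $\operatorname{Im}\Omega>|\operatorname{Im}K|$ means that $X$ and $Y$ both lie in the upper half-plane. Hence the operator in Eqs. (6) is invertible for all such $X$ and $Y$, chosen independently. This is an operator version of Gårding's theorem on hyperbolicity cones [14].

For $Y\neq0,\pm f$ the bond fields can be eliminated. The two bond equations give $Yw=-(\bar\phi Da-\phi D\tilde a)$ and then determine $b$ and $\tilde b$. What remains is $[X-\mathcal A(Y)](a,\tilde a)^{\mathsf T}=0$, where

$$
\mathcal A(Y)=\begin{pmatrix}-\delta+\dfrac{L_d}{Y-f}&0\\[2mm]0&\delta+\dfrac{L_d}{Y+f}\end{pmatrix}+\frac{L_b}{Y}-\frac{g}{Y^2}\,\mathcal N,
\qquad
\mathcal N=\begin{pmatrix}D^*\phi\\ D^*\bar\phi\end{pmatrix}\begin{pmatrix}\bar\phi D&-\phi D\end{pmatrix}. \tag{8}
$$

A stable wave therefore satisfies

$$\operatorname{spec}\mathcal A(Y)\subset\{\operatorname{Im}X\le0\}\qquad\text{for }\operatorname{Im}Y\ge0,\quad Y\ne0,\pm f. \tag{9}$$

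Real values of $Y$ are included by the limit principle.

**Waves that are not real.** Put $Y=te^{i\pi/4}$. Then $t^2\mathcal A(Y)$ is analytic at $t=0$, where it equals $ig\mathcal N$. By Eq. (9) and the limit principle, $g\mathcal N$ has no positive spectrum.

Reversing the two factors of $\mathcal N$ leaves its nonzero spectrum unchanged and gives the Hermitian operator $\bar\phi T\phi-\phi T\bar\phi$. Its entries are $2i\,T_{ee'}\operatorname{Im}(\bar\phi_e\phi_{e'})$. They are purely imaginary, so its spectrum is symmetric about zero. Stability thus forces this operator to vanish. That means $\phi_e^2=\phi_{e'}^2$ for all bright bonds sharing a site, which proves (B).

**Real waves.** Assume that $f\neq0$, or that there are no dark bonds. Let $\Xi$ be the function on sites that equals $\phi^2$ on each piece and $1$ elsewhere. It commutes with $L_b$. Introduce

$$u_+=a+\Xi\tilde a,\qquad u_-=(a-\Xi\tilde a)/Y .$$

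In these variables $Y\mathcal A(Y)$ is analytic at $Y=0$, with the value

$$
\mathcal B=\begin{pmatrix}L_b&-2gL_b\\-\Delta&L_b\end{pmatrix},\qquad
\Delta=\delta+\frac{L_d+\Xi L_d\bar\Xi}{2f}. \tag{10}
$$

If there are no dark bonds, $\Delta=\delta$. Apply the limit principle along $Y=te^{i\vartheta}$. The spectrum of $e^{-i\vartheta}\mathcal B$ must lie in the closed lower half-plane for all $0<\vartheta<\pi$. Hence $\operatorname{spec}\mathcal B\subset[0,\infty)$.

For $y\ne0$, substitute $u_+=u+2gu_-$ in $\mathcal B-y$. The first row becomes $(L_b-y)u-2gy\,u_-$, so $u_-$ can be eliminated. The remaining operator is proportional to $(L_b-y)^2-2g\Delta L_b$. This has the form $y^2+VL_b^{1/2}$ with $V=(L_b-2y-2g\Delta)L_b^{1/2}$, and it is invertible exactly when $y^2+L_b^{1/2}V$ is. Thus $\mathcal B-y$ is invertible exactly when

$$\mathcal Q(y)=(L_b-y)^2-2gL_b^{1/2}\Delta L_b^{1/2} \tag{11}$$

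is invertible. For a stable real wave, therefore,

$$\mathcal Q(y)\ \text{ is invertible for all } y\notin[0,\infty). \tag{12}$$

On the negative axis $\mathcal Q(y)$ is Hermitian, and it is positive for large $|y|$. By Eq. (12) it stays positive for all $y<0$, so $\mathcal Q(0)\ge0$. Equivalently,

$$\langle u,L_bu\rangle\ge 2g\langle u,\Delta u\rangle\qquad\text{for all }u\perp\ker L_b. \tag{13}$$

## IV. Modulational instability in the metamaterial lattice

**The homogeneous wave.** If $\phi^2=1$ on all bonds, Eqs. (6) do not depend on the signs of $\phi$. The following results thus hold for every real wave without dark bonds.

On $\ker D^*$ the only root is $Y=0$. For a Fourier component with $L=\mu$, eliminating $a$ and $\tilde a$ gives

$$\Big(Y+g-\frac{\mu}{\delta+X}\Big)\Big(-Y+g-\frac{\mu}{\delta-X}\Big)=g^2 ,$$

that is,

$$(XY-\mu)^2-\delta^2Y^2-2g\delta\mu=0. \tag{14}$$

For $\sigma=1$ and a Kerr response, this is the characteristic equation found for the rhombic array in Ref. [4]. For $\sigma=-1$ it reads

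$$(\Omega^2-K^2-\mu)^2-\delta^2(\Omega+K)^2-2g\delta\mu=0. \tag{15}$$

The argument of Sec. III applies to each Fourier component separately. By Eq. (12), zero gain requires both numbers $\mu\pm\sqrt{2g\delta\mu}$ to be real and nonnegative.

Conversely, let $0<2g\delta<\mu$. The left side of Eq. (15) is positive at $\Omega=-K$ and at infinity, and it is negative at $\Omega=\pm\sqrt{K^2+\mu}$. All four roots are then real, and the limiting cases follow by continuity. Hence, for $\mu>0$,

$$\text{the component }(p,q)\text{ has zero gain for all }K\iff 0\le2g\delta\le\mu(p,q). \tag{16}$$

Since $\mu$ takes arbitrarily small positive values, the wave is stable exactly when $g\delta=0$.

To bound the gain, let $g\delta>0$ and $\mu>0$, and take a root with $\operatorname{Im}\Omega=\nu>0$. Write

$$XY-\mu=\xi+i\nu s,\qquad s=\operatorname{Re}(X+Y),\qquad \eta=s^2/\delta^2 .$$

The imaginary part of Eq. (14) gives $\operatorname{Re}Y=\xi s/\delta^2$. The real part of Eq. (14) and the definition of $\xi$ then give

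$$2g\delta\mu=(1-\eta)(\xi^2+\delta^2\nu^2),\qquad \mu=-(1-\eta)\xi-\eta\xi^2/\delta^2-\nu^2 .$$

The first relation shows that $\eta<1$, and the second that $\mu\le-(1-\eta)(\xi+\nu^2)$. Combining them yields

$$(\delta^2+2g\delta)\nu^2\le-\xi^2-2g\delta\xi\le g^2\delta^2 .$$

Therefore

$$\mathcal G(K)\le\mathcal G_*=|g|\sqrt{\frac{\delta}{\delta+2g}} . \tag{17}$$

Substitution shows that $\Omega=i\mathcal G_*$ solves Eq. (15) at $K=0$ and $\mu=g\delta-\mathcal G_*^2$. So $\mathcal G_*$ is the exact peak gain whenever this value of $\mu$ is at most $8$. For a Kerr medium with $\delta=f$ and $f^2\le12$, the peak gain is $|f|/\sqrt3$. This proves (D).

We now turn to (C). For the rest of this section $\delta f>0$, and by (B) we may assume that the wave is real. In each case we suppose that it is stable and reach a contradiction.

**All waves with $\gamma<0$.** Here $-2g\Delta\ge2|g\delta|$, so

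$$\mathcal Q(y)\ge(L_b-y)^2+2|g\delta|L_b$$

is invertible for $y>0$. Together with Eq. (12), this makes $\mathcal Q(y)$ invertible for every $y\neq0$.

Let $\mathcal B_1$ be the compression of $\mathcal B$ to the sites that belong to pieces. On these sites it leads to the same $\mathcal Q(y)$, so its spectral radius is zero. Choose $j$ with $\|\mathcal B_1^{\,j}\|\le1$. Following Rota [15], put

$$H=\sum_{i=0}^{j-1}\mathcal B_1^{*i}\mathcal B_1^{\,i}\ \ge1 .$$

Then $\mathcal B_1^*H\mathcal B_1\le H$, so $\|H^{1/2}\mathcal B_1H^{-1/2}\|\le1$.

Let $\operatorname{tr}_\epsilon$ be the mean of the diagonal entries over these sites, with the weight $\rho_\epsilon=e^{-\epsilon(|n|+|m|)}$. It is bounded by the operator norm. If $V$ has finite range and $V'$ is bounded, then

$$|\operatorname{tr}_\epsilon(VV'-V'V)|\le\|V-\rho_\epsilon^{-1}V\rho_\epsilon\|\,\|V'\|\to0\qquad(\epsilon\to0).$$

The left side also tends to zero for $V=H^{1/2}$, which is a norm limit of polynomials in the finite-range operator $H$. Taking $V'=\mathcal B_1H^{-1/2}$ gives $|\operatorname{tr}_\epsilon\mathcal B_1|\le1+o(1)$. But each diagonal entry of $\mathcal B_1$ counts the bright bonds at a site and is at least $2$. This contradiction shows that every wave with $\gamma<0$ is unstable.

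**Extended waves with $\gamma>0$.** For $u\perp\ker L_b$ supported on one piece, Eq. (13) becomes

$$\langle u,L_bu\rangle\ge2g\delta\|u\|^2+2\gamma\langle u,L_du\rangle,\qquad g\delta>0. \tag{18}$$

On a piece, the solutions of $D_bu=0$ are the multiples of $(-1)^{n+m}$.

On an infinite piece these are not square summable, so we may take $u=(-1)^{n+m}\rho_\epsilon$ there. This gives $\langle u,L_bu\rangle=O(\epsilon^2)\|u\|^2$, which violates Eq. (18).

On a finite piece take

$$u=(-1)^{n+m}(n-n_0), \tag{19}$$

where $n_0$ is the mean of $n$ over the piece. This vector is orthogonal to $\ker L_b$. It is nonzero because the piece contains a cycle.

Now $\langle u,L_bu\rangle$ is the number of horizontal bonds of the piece, which is at most its number of sites. Equation (18) thus bounds the variance of $n$ on the piece by $1/(2g\delta)$. The same holds for $m$, so the pieces have bounded size. Hence every extended wave with $\gamma>0$ is unstable.

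**All waves with $\gamma\ge1$.** It remains to consider a finite piece, and we use the vector (19) again. In each row that meets the piece, let $l$ be the distance between its leftmost and rightmost sites. The row contributes at most $l$ to $\langle u,L_bu\rangle$.

The two horizontal bonds leading outward from these sites are dark, and $u$ vanishes at their outer ends. They contribute at least $l^2/2\ge l/2$ to $\langle u,L_du\rangle$. Summing over rows gives $2\langle u,L_du\rangle\ge\langle u,L_bu\rangle$, which contradicts Eq. (18) when $\gamma\ge1$. So every wave with $\gamma\geq1$ is unstable.

**Finite waves without holes, $\gamma>0$.** A small image can satisfy Eq. (18) when $\gamma$ is small. It is then destabilized by a bound mode that resonates with a continuum of opposite energy sign. This mechanism is known [16,17]. The task is to prove that the coupling to the continuum never vanishes, whatever the shape.

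Let $N$ be the number of bright bonds. Define the $N\times N$ matrices

$$\mathcal R(X,Y)=\Pi\Big[Y-f(1-\Pi)-\frac{T}{X+\delta}\Big]^{-1}\Pi,\qquad \tilde{\mathcal R}=\mathcal R(-X,-Y).$$

With $z=\phi w$, Eqs. (6) give $\Pi b=-g\mathcal Rz$ and $\Pi\tilde b=-g\tilde{\mathcal R}\bar\phi^2z$. They therefore have a nonzero solution whenever

$$M=-g^{-1}-\mathcal R-\phi^2\tilde{\mathcal R}\bar\phi^2 \tag{20}$$

is singular.

In terms of the Green matrix $\Gamma(\lambda)=\Pi\lambda(\lambda-T)^{-1}\Pi$ of the unlit lattice, $\mathcal R=G(1+fG)^{-1}$ and $\tilde{\mathcal R}=\tilde G(1+f\tilde G)^{-1}$, where

$$
G=\frac{\Gamma(\lambda)}{Y-f},\quad \lambda=(X+\delta)(Y-f),\qquad
\tilde G=-\frac{\Gamma(\tilde\lambda)}{Y+f},\quad \tilde\lambda=(X-\delta)(Y+f). \tag{21}
$$

Equations (6) are invariant under a simultaneous change of sign of $f,g,\delta,X,Y,a,\tilde a$, so we may take $f>0$. Measuring $Y$ in units of $f$ and $X$ in units of $1/f$ preserves condition (9). It replaces $(f,g,\delta)$ by $(1,\gamma,d)$, where $d=\delta f>0$.

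Set $X=-x$ and $Y=-1-\epsilon$, with small $\epsilon>0$. For $x>d+4$, eliminating the dark bonds shows that $\mathcal R=-(1-\Sigma_1)^{-1}$ at $\epsilon=0$. Equation (A3) shows that $\tilde{\mathcal R}\to(1-\Sigma_2)^{-1}$ as $\epsilon\to0$. Here

$$\Sigma_1=D_b\Big(x-d-\frac{L_d}{2}\Big)^{-1}D_b^*,\qquad \Sigma_2=\frac{EE^*}{x+d}, \tag{22}$$

and $E$ is the restriction of $D$ to the sites with four bright bonds. Since $\Sigma_2$ commutes with $\phi^2$, the limit of $M$ is

$$M_0=Z-\gamma^{-1},\qquad Z=(1-\Sigma_1)^{-1}-(1-\Sigma_2)^{-1}. \tag{23}$$

We first locate the bound mode. Expanding in powers of $L_d$ shows that $\Sigma_1$ has nonnegative entries. It is irreducible because the lattice is connected.

Let $\mathbf 1$ be the vector of ones on the bright bonds. Every site of a piece has at least two bright bonds, so $\|D_b^*\mathbf 1\|^2\ge4N$. The term of first order in $L_d$ makes a further strictly positive contribution to $\langle\mathbf 1,\Sigma_1\mathbf 1\rangle$. The largest eigenvalue of $\Sigma_1$ thus exceeds $1$ near $x=d+4$. It decreases to zero as $x$ grows, and it equals $1$ at some $x_1>d+4$.

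With $r=(x-d)/(x+d)<1$, the same expansion gives the entrywise bounds

$$0\le\Sigma_2\le r\Sigma_1,\qquad 0\le-\partial_x\Sigma_2\le-r^2\partial_x\Sigma_1 .$$

For $x>x_1$ it follows that $Z=\sum_{j\ge1}(\Sigma_1^j-\Sigma_2^j)$ and $-\partial_xZ$ have strictly positive entries. The largest eigenvalue of $Z$ falls from $+\infty$ to $0$ on this interval, so it equals $1/\gamma$ at one point $x_0$.

By the Perron–Frobenius theorem, the kernel of $M_0$ at $X_0=-x_0$ is spanned by a unit vector $z_0$ with positive entries. Moreover,

$$c_0=\langle z_0,\partial_XM_0\,z_0\rangle>0 .$$

Next we show that this mode radiates. For real $X$ near $X_0$ and small $\epsilon$, the matrix $\mathcal R$ is Hermitian, while $\tilde\lambda=\epsilon(d-X)$ lies in $(0,4)$. Take boundary values from $\operatorname{Im}X>0$ and put $\beta=(1+\tilde G)^{-1}\bar\phi^2z$. Equation (A1) gives

$$\operatorname{Im}\langle z,Mz\rangle=-\operatorname{Im}\langle\beta,\tilde G\beta\rangle=-\frac{\pi\tilde\lambda}{\epsilon}\langle\beta,\varrho(\tilde\lambda)\beta\rangle\le0. \tag{24}$$

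If equality holds, Eq. (A4) says that the entries of $\tilde G\beta=\tilde{\mathcal R}\bar\phi^2z$ on two particular adjacent bright bonds sum to zero. For $z$ near $z_0$, however, this vector is close to $\bar\phi^2(1-\Sigma_2)^{-1}z_0$. The entries of the latter on adjacent bright bonds are nonzero and have the same phase. So the inequality (24) is strict for all $(z,X,\epsilon)$ near $(z_0,X_0,0)$ with $\epsilon>0$.

Finally, consider a small half-disc $|X-X_0|\le r_0$, $\operatorname{Im}X\ge0$. On it $M\to M_0$ uniformly. Choose $z(X)\in z_0+z_0^\perp$ so that $Mz=\kappa(X)z_0$. This is possible because the block of $M$ on $z_0^\perp$ is invertible. The function $\kappa=\langle z,Mz\rangle$ is analytic inside the half-disc and continuous on its closure.

Fix a small $r_0$ and then take $\epsilon$ small. On the arc, $\kappa/[c_0(X-X_0)]$ is close to $1$, so $\arg\kappa$ runs from about $0$ to about $\pi$. On the diameter $\operatorname{Im}\kappa<0$, so $\arg\kappa$ continues to $2\pi$. By the argument principle, $\kappa$ has a zero with $\operatorname{Im}X>0$.

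At this zero neither $\lambda$ nor $\tilde\lambda$ lies in $[0,8]$, so the corresponding solution of Eqs. (6) is square summable. This contradicts Eq. (9) and completes the proof of (C).

**The cubic-quintic-septimal response.** For the response (1) and $\delta f>0$, an extended wave or a finite image without holes is stable precisely when

$$R_1-2R_2P+3R_3P^2=0. \tag{25}$$

In a cubic-quintic medium this selects $P=R_1/(2R_2)$. If all three coefficients are positive, such a power exists exactly when $R_2^2\ge3R_1R_3$.

The gain spectra of Ref. [11] use $P=1$ and five sets of coefficients. With $\delta=f$, Eqs. (2) and (16) give the following values.

| $(R_1,R_2,R_3)$ | $f$ | $g$ | $\gamma$ | Unstable components of the homogeneous wave |
|---|---|---|---|---|
| $(1,0,0)$ | $1$ | $1$ | $1$ | $0<\mu<2$ |
| $(1,1,1)$ | $1$ | $2$ | $2$ | $0<\mu<4$ |
| $(1,-1,0)$ | $2$ | $3$ | $3/2$ | $0<\mu\le8$ |
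| $(1,-1,1)$ | $3$ | $6$ | $2$ | $0<\mu\le8$ |
| $(1,1,-1)$ | $-1$ | $-4$ | $4$ | $0<\mu<8$ |

In every case $\gamma\ge1$. None of these sets supports a stable wave (5) of any shape at this power and detuning.

## V. Compact waves in the positive-index lattice

Equations (21) also hold for $\sigma=1$, where $\delta=-f$ and we may set $X=Y=\Omega$. Fix a finite wave with $\sum_e\phi_e^2\ne0$. Holes are allowed, and every pattern with $\phi_e\in\{0,\pm1\}$ qualifies. Assume that $g/f$ tends to a positive limit as $P\to0$. This holds for every power law and for every nonzero response (1). As before, take $f>0$, and put $c=f+g$.

On the bright bonds, Eqs. (6) reduce to

$$b=-G(cb+g\phi^2\tilde b),\qquad \tilde b=-\tilde G(c\tilde b+g\bar\phi^2b).$$

Eliminating $\tilde b$, we find a solution whenever $W^{-1}+G$ is singular, where

$$W=c-g^2\phi^2(1+c\tilde G)^{-1}\tilde G\bar\phi^2 .$$

In two dimensions a weak potential binds a state exponentially close to the band edge [18]. We therefore set

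$$\Omega=f-\sqrt{8+e^{-\ell}},\qquad 0<\operatorname{Im}\ell<\pi,$$

with $\operatorname{Re}\ell$ of order $1/f$. Then $\operatorname{Im}\Omega>0$ and $\lambda=8+e^{-\ell}$. Also $\tilde\lambda=8-8\sqrt2f+O(f^2)$ lies just below the real axis. Equation (A2) gives

$$
G=-\frac{\ell\,\mathbf 1\mathbf 1^{\mathsf T}+\pi\Gamma_8}{2\sqrt2\,\pi}+o(1),\qquad
\tilde G=\frac{\tilde\ell\,\mathbf 1\mathbf 1^{\mathsf T}+\pi\Gamma_8}{2\sqrt2\,\pi}+o(1),
$$

where $\tilde\ell=-\ln(8\sqrt2f)+i\pi$. Since $\tilde G=O(\ln f)$, we obtain

$$W^{-1}+G=\frac1c+V-\frac{\ell\,\mathbf 1\mathbf 1^{\mathsf T}}{2\sqrt2\,\pi},\qquad V=\frac{g^2}{c^2}\phi^2\tilde G\bar\phi^2-\frac{\Gamma_8}{2\sqrt2}+o(1).$$

This rank-one perturbation of $c^{-1}+V$ is singular when

$$\frac{2\sqrt2\,\pi}{\ell}=\mathbf 1^{\mathsf T}(c^{-1}+V)^{-1}\mathbf 1=cN-c^2\,\mathbf 1^{\mathsf T}V\mathbf 1+O(f^3\ln^2f).$$

Equivalently,

$$\ell=\frac{2\sqrt2\,\pi}{cN}+\theta\tilde\ell+c_1+o(1),\qquad \theta=\Big|\frac{g}{cN}\sum_e\phi_e^2\Big|^2, \tag{26}$$

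where $c_1$ is real, bounded and independent of $\ell$.

The number $\theta$ tends to a limit in $(0,1)$. The explicit part of the right side of Eq. (26) therefore lies inside the strip, at height $\pi\theta$. The remainder is analytic and uniformly small on a disc of fixed radius around that point. Rouché's theorem gives a root, and hence an eigenvalue with

$$\operatorname{Im}\Omega\asymp|f|^{\theta}\exp\Big(-\frac{2\sqrt2\,\pi}{N|f+g|}\Big). \tag{27}$$

Here $\asymp$ means that the ratio of the two sides stays between positive constants. Other modes may grow faster.

Every such wave is thus unstable at all sufficiently low powers, whatever the exponent of the nonlinearity. For the phase-matched Lieb lattice at low power, this answers the question of Ref. [8] affirmatively. The graph Laplacian used there would add an on-site mismatch between the sublattices, a case we do not treat.

## VI. Conclusion

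We have obtained a necessary and sufficient condition for stable diffractionless propagation in the Lieb lattice with metamaterial channels. For $\delta f>0$, an extended wave of any shape, or a finite image without holes, is stable exactly when $F'(P)=0$. At those powers every wave (5) is stable, and nearby the gain is at most $P|F'(P)|$. A Kerr medium has no such power, and for $\delta f>0$ all its diffractionless waves are unstable. In the positive-index lattice, compact waves with $\sum_e\phi_e^2\neq0$ are unstable at low power for every power law.

These results concern linear stability. For $\delta f>0$, the only undecided waves are real waves with $0<\gamma<1$ whose pieces have bounded size and either are infinite in number or enclose a hole. Real waves with dark bonds and $\delta f\le0$ also remain to be classified.

## Appendix

Here we derive the properties of $\Gamma(\lambda)$ used above. The operator $T$ vanishes on the flat band and is unitarily equivalent to $L$ on its complement. Hence

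$$
\Gamma(\lambda)=\Gamma_0+\lambda\int_0^8\frac{\varrho(t)\,dt}{\lambda-t},\qquad
\langle\beta,\varrho(t)\beta\rangle=\frac1{4\pi^2t}\oint_{\mu=t}\big|\widehat{D^*\beta}\big|^2\frac{dl}{|\nabla\mu|}. \tag{A1}
$$

The hat denotes the Fourier transform, and $\Gamma_0$ is the flat band projection compressed to the bright bonds.

The extrema of $\mu$ are nondegenerate, and $\widehat{D^*\beta}$ vanishes at $(\pi,\pi)$. The density $\varrho$ is therefore smooth on $[0,4)$ and on $(4,8]$. Since $\widehat{D^*\beta}(0,0)=2\sum_e\beta_e$, we have $\varrho(8)=\mathbf 1\mathbf 1^{\mathsf T}/(8\pi)$.

It follows that $\Gamma$ has continuous boundary values on both sides of $(0,4)$ and $(4,8)$. Uniformly up to these boundaries,

$$
\begin{aligned}
\Gamma(\lambda)&=\Gamma_0+O(\lambda\ln\lambda), &&\lambda\to0,\\
\Gamma(\lambda)&=-\pi^{-1}\ln(\lambda-8)\,\mathbf 1\mathbf 1^{\mathsf T}+\Gamma_8+o(1), &&\lambda\to8,
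\end{aligned}\tag{A2}
$$

with a real symmetric matrix $\Gamma_8$. In the same way, each entry of $(\lambda-L)^{-1}$ is $O(\ln\lambda)$ as $\lambda\to0$.

**The inverse near $\lambda=0$.** Let the wave have no holes, and suppose $\Gamma_0\beta=0$. Then $\beta$ is orthogonal to every elementary ring, so $\beta=Du$ for some function $u$ on the sites. Along dark bonds $(-1)^{n+m}u$ is constant. There are no holes, so after subtracting a multiple of $(-1)^{n+m}$ the function $u$ vanishes at every site with a dark bond. Conversely, the range of $E$ is orthogonal to the flat band. Thus $\ker\Gamma_0=\operatorname{ran}E$.

The identity $(\lambda-T)^{-1}D=D(\lambda-L)^{-1}$ gives

$$\Gamma E=O(\lambda\ln\lambda),\qquad E^*\Gamma=O(\lambda\ln\lambda),\qquad E^*\Gamma E=-\lambda+O(\lambda^2\ln\lambda).$$

On the orthogonal complement of $\operatorname{ran}E$, the block of $\Gamma$ has an invertible limit. Block inversion then yields

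$$\lambda\,\Gamma(\lambda)^{-1}=-EE^*+O(\lambda\ln^2\lambda). \tag{A3}$$

In Sec. IV we have $\tilde G^{-1}=\tilde\lambda\Gamma(\tilde\lambda)^{-1}/(d-X)$. This tends to $-\Sigma_2$, uniformly on the half-disc used there.

**Sources that do not radiate.** We use the divisibility argument behind the discrete Rellich theorem [19,20]. Let $0<\lambda<4$ and $\langle\beta,\varrho(\lambda)\beta\rangle=0$. Then the trigonometric polynomial $\widehat{D^*\beta}$ vanishes on the curve $\mu=\lambda$.

The Laurent polynomial $\mu-\lambda$ is irreducible. Indeed, $e^{iq}(\mu-\lambda)$ is a monic quadratic in $e^{iq}$, and its discriminant $(4-\lambda+2\cos p)^2-4$ has simple zeros in $e^{ip}$. Hence $\mu-\lambda$ divides $\widehat{D^*\beta}$, and $D^*\beta=(\lambda-L)u$ for a finitely supported $u$.

The identity $\lambda(\lambda-T)^{-1}=1+D(\lambda-L)^{-1}D^*$ now shows that the field $\chi=\beta+Du$ satisfies

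$$\Gamma(\lambda\pm i0)\beta=\Pi\chi,\qquad D^*\chi=\lambda u .$$

Let $n_*$ be the largest value of $n$ on the pieces. Then $u=0$ for $n\ge n_*$. Otherwise $(\lambda-L)u$ would be nonzero one step to the right of a rightmost point of the support of $u$, where $D^*\beta=0$.

Among the sites of the pieces in column $n_*$, take the highest. Its right and upper bonds are dark, so its left and lower bonds $e_1,e_2$ are bright. The function $u$ vanishes at this site and at its right and upper neighbors. Therefore $\chi$ vanishes on the two dark bonds, and $D^*\chi=0$ at the site gives

$$(\Gamma\beta)_{e_1}+(\Gamma\beta)_{e_2}=0. \tag{A4}$$

## References

[1] R. A. Vicencio et al., Phys. Rev. Lett. **114**, 245503 (2015).

[2] S. Mukherjee et al., Phys. Rev. Lett. **114**, 245504 (2015).

[3] S. Xia, Y. Hu, D. Song, Y. Zong, L. Tang, and Z. Chen, Opt. Lett. **41**, 1435 (2016).

[4] A. I. Maimistov, J. Opt. **19**, 045502 (2017).

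[5] P. P. Beličev, G. Gligorić, A. Maluckov, M. Stepić, and M. Johansson, Phys. Rev. A **96**, 063838 (2017).

[6] C. Danieli, A. Maluckov, and S. Flach, Low Temp. Phys. **44**, 678 (2018).

[7] K.-E. Huhtinen, arXiv:2603.09954 (2026).

[8] C. Shi, R. Parker, P. G. Kevrekidis, and M. I. Weinstein, arXiv:2511.05671 (2025).

[9] L. Zhang, Y. Xiang, X. Dai, and S. Wen, J. Opt. Soc. Am. B **31**, 3029 (2014).

[10] A. A. Dovgiy and A. I. Maimistov, arXiv:1409.7846 (2014).

[11] A. K. Shafeeque Ali, A. I. Maimistov, K. Porsezian, A. Govindarajan, and M. Lakshmanan, arXiv:2012.04287 (2020).

[12] E. Vesentini, Boll. Un. Mat. Ital. (4) **1**, 427 (1968).

[13] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Secs. 3.8 and 6.4.

[14] L. Gårding, Acta Math. **85**, 1 (1951).

[15] G.-C. Rota, Commun. Pure Appl. Math. **13**, 469 (1960).

[16] M. Johansson and Yu. S. Kivshar, Phys. Rev. Lett. **82**, 85 (1999).

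[17] S. Cuccagna, D. Pelinovsky, and V. Vougalter, Commun. Pure Appl. Math. **58**, 1 (2005).

[18] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).

[19] W. Shaban and B. Vainberg, Appl. Anal. **80**, 525 (2001).

[20] H. Isozaki and H. Morioka, Inverse Probl. Imaging **8**, 475 (2014).
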